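\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\PIII{\mbox{\rm P$_{\rm III}$}}
\def\PV{\mbox{\rm P$_{\rm V}$}}
\def\la{\lambda}
\def\ka{\kappa}
\def\ph{\varphi}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cL{\mathcal{L}}
\def\bn{\mathbf{n}}
\def\ba{\mathbf{a}}
\def\be{\mathbf{e}}
\def\fg{\mathfrak{g}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Classical Solutions of the Multi-Component\\ Degenerate Fifth Painlev\'e System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
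The degenerate fifth Painlev\'e equation is the case $N=1$ of a system of order $2N$ which occurs in the theory of the Korteweg--de Vries equation and in random matrix theory. We determine all solutions of this system that are classical in the sense of Umemura, for every $N$ and all values of the parameters. Each is either given by Wronskians of Bessel functions or has a finite-gap potential, and no further solution is obtained if first-order algebraic differential equations may also be solved. For $N\geq2$ the list includes elliptic and hyperelliptic solutions, which have no counterpart for $N=1$. The algebraic solutions are shown to be rational, and are counted and given explicitly. As an application, the generating function of the Bessel point process on two or more intervals is shown not to be classical, one boundary case being left aside.
\end{abstract}

\section{Introduction}

The subject of this paper is the system
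\begin{subequations}\label{sys}
\begin{align}
&2y_jy_j''-(y_j')^2-4(u+\la_j)y_j^2+4a_j^2=0,\qquad j=0,1,\ldots,N,\label{sysa}\\
&y_0+y_1+\cdots+y_N=x,\label{sysb}
\end{align}
\end{subequations}
where $'\equiv\d/\d x$ and $N\geq1$, the $\la_j$ are distinct complex constants and the $a_j$ are arbitrary complex constants. The \textit{potential} $u(x)$ is determined by the $y_j$, and its elimination leaves a system of order $2N$. A component $y_j$ may vanish identically if $a_j=0$. For $N=1$, the function $w(z)=-y_1/y_0$, with $z=\tfrac12x^2$, satisfies the degenerate fifth Painlev\'e equation (deg-\PV)
\begin{equation}\label{degPV}
\frac{\d^2w}{\d z^2}=\left(\frac1{2w}+\frac1{w-1}\right)\left(\frac{\d w}{\d z}\right)^{\!2}-\frac1z\frac{\d w}{\d z}+\frac{(w-1)^2(\alpha w^2+\beta)}{z^2w}+\frac{\gamma w}{z}.
\end{equation}

Up to scaling, \eqref{sys} is the system which Adler and Kolesnikov \cite[\S4]{AK} obtained from the non-autonomous symmetries of the Korteweg--de Vries equation, together with its Lax pair and B\"acklund transformations. The case $a_1=\cdots=a_N=0$ is the coupled Painlev\'e~V system of Charlier and Doeraene \cite{CD}.

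Following Umemura \cite{Um}, a meromorphic function is called \textit{classical} if, on some domain, it belongs to the last of a chain of differential fields $\C(x)=K_0\subset K_1\subset\cdots\subset K_r$, each obtained from its predecessor $K$ by adjoining one of the following:
\begin{enumerate}[(C1)]
\item a function algebraic over $K$;
\item the components of a solution of a linear differential system over $K$, for example an integral;
\item the composites $\phi(f_1,\ldots,f_g)$, where $f_1,\ldots,f_g\in K$ and $\phi$ runs through the meromorphic functions on an abelian variety $\C^g/\Lambda$ for which the composite is defined.
\end{enumerate}
We say \textit{classical in the wider sense} if one may also adjoin, cf.~\cite{Ni},
\begin{enumerate}
\item[(C4)] a solution of a first-order algebraic differential equation over $K$, and its derivative.
\end{enumerate}

Clarkson \cite{Cl} classified the classical solutions of deg-\PV. They comprise algebraic solutions, written in terms of Umemura polynomials, and solutions written as determinants of Bessel functions. That there are no others rests on the equivalence of deg-\PV\ with the third Painlev\'e equation (\PIII), which was treated by Murata \cite{Mu} and by Umemura and Watanabe \cite{UW}. For $N\geq2$ we know of no classification. If the $\la_j$ are also allowed to vary, then \eqref{sys} is one flow of an irregular Garnier system, and Diarra and Loray \cite{DL} studied the solutions of such systems that are algebraic in all the variables. Here the $\la_j$ are fixed numbers, and transcendental classical solutions are included.

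Our aim is to extend Clarkson's classification to every $N$. The main result, Theorem~\ref{thm:main}, is that a solution of \eqref{sys} is classical, in either sense, if and only if it is a Bessel function solution or its potential is finite-gap. Consequently \textit{classical solutions exist if and only if some $a_j$ lies in $\Z+\tfrac12$, or at most one $a_j$ lies outside $\Z$}. The solutions are constructed with standard tools, namely Darboux--Crum transformations \cite{Crum} and finite-gap integration \cite{DMN}. The principal new step is the proof that the list is complete. It uses no result about \PIII.

In \S\ref{sec:lax}, the system is related to deg-\PV\ and to the Schr\"odinger equation, and in \S\ref{sec:bt} its B\"acklund transformations are derived in the form needed here. In \S\ref{sec:sol}, the algebraic, Bessel function and finite-gap solutions are described. In \S\ref{sec:complete}, it is proved that there are no other classical solutions. In \S\ref{sec:app}, this is applied to the Bessel point process.

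\section{The relationship with deg-\PV\ and the Schr\"odinger equation}\label{sec:lax}

When $y_j\neq0$, equation \eqref{sysa} reads
\begin{equation}\label{uY}
u+\la_j=Y_j+\frac{a_j^2}{y_j^2},\qquad Y_j=\frac{y_j''}{2y_j}-\frac{(y_j')^2}{4y_j^2}.
\end{equation}

\begin{lemma}
If $N=1$ and $y_0y_1\neq0$, then \eqref{sys} is equivalent to \eqref{degPV} with
\[w=-y_1/y_0,\qquad z=\tfrac12x^2,\qquad(\alpha,\beta,\gamma)=(\tfrac12a_0^2,-\tfrac12a_1^2,\la_1-\la_0).\]
\end{lemma}
\begin{proof}
Substituting $y_0=x/(1-w)$ and $y_1=-wy_0$ into the difference of the two equations \eqref{uY} gives
\[\frac{w''}{2w}-\frac{(w')^2}{4w^2}+\frac{w'}{2w}\left(\frac1x-\frac{w'}{w-1}\right)=\la_1-\la_0+\frac{(w-1)^2(a_0^2w^2-a_1^2)}{x^2w^2},\]
which is \eqref{degPV} in the variable $z$.
\end{proof}

Let $\la$ be a parameter independent of $x$; a subscript $\la$ denotes a partial derivative. For a function $h(x,\la)$, put
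\[\cL h=h'''-4(u+\la)h'-2u'h,\qquad Q[h]=\tfrac14(h')^2-\tfrac12hh''+(u+\la)h^2,\]
\[U=\begin{pmatrix}0&1\\u+\la&0\end{pmatrix},\qquad M[h]=\begin{pmatrix}-\frac12h'&h\\(u+\la)h-\frac12h''&\frac12h'\end{pmatrix}.\]
For a traceless matrix $X$, let $\nabla X=X'-[U,X]$, and call $X$ \textit{horizontal} if $\nabla X=0$. By direct calculation, the first row of $\nabla X$ vanishes if and only if $X=M[X_{12}]$, and
\begin{equation}\label{basic}
\nabla M[h]=-\tfrac12(\cL h)\,U_\la,\qquad\det M[h]=-Q[h],\qquad Q[h]'=-\tfrac12h\,\cL h.
\end{equation}

\begin{lemma}[cf.~\cite{AK}]\label{lem:lax}
Assume \eqref{sysb}, and let
\[B=\frac12\sum_{j=0}^N\frac{y_j}{\la-\la_j},\qquad A=M[B].\]
Then \eqref{sysa} holds for some constants $a_j$ if and only if $\cL B=-2$, that is $\nabla A=U_\la$. This is the compatibility condition of $\Psi'=U\Psi$ and $\Psi_\la=A\Psi$, or equivalently of
\begin{equation}\label{lax}
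\psi''=(u+\la)\psi,\qquad\psi_\la=B\psi'-\tfrac12B'\psi.
\end{equation}
The residue $A_j$ of $A$ at $\la_j$ has eigenvalues $\pm\frac12a_j$, and it vanishes if and only if $y_j=0$.
\end{lemma}
\begin{proof}
Equation \eqref{sysa} says that $Q[y_j]=a_j^2$ at $\la=\la_j$. By \eqref{basic}, this holds for some constant $a_j$ exactly when $\cL y_j=0$ at $\la=\la_j$. Now use $\cL y_j=(\cL y_j)|_{\la=\la_j}-4(\la-\la_j)y_j'$ and $A_j=\frac12M[y_j]|_{\la=\la_j}$.
\end{proof}

We record two further facts. First, let $\psi$ and $\chi$ be independent solutions of the first equation in \eqref{lax}, analytic in $\la$, with Wronskian matrix $\Psi$. The $(1,2)$ entry of $\Psi_\la\Psi^{-1}$ is
\begin{equation}\label{ratio}
h=(\chi/\psi)_\la\big/(\chi/\psi)'.
\end{equation}
Hence $\cL h=-2$, and $h=B$ if $\psi$ and $\chi$ satisfy both equations in \eqref{lax}.

Secondly, if \eqref{lax} has a series solution $(\la-\la_j)^{b/2}\{\ph(x)+O(\la-\la_j)\}$, then
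\begin{equation}\label{lead}
\ph''=(u+\la_j)\ph,\qquad y_j\ph'-\tfrac12y_j'\ph=b\ph.
\end{equation}
If non-zero functions $\ph_\pm$ satisfy \eqref{lead} with constants $\pm b\neq0$, then
\begin{equation}\label{product}
y_j=\frac{2b}{\{\ln(\ph_+/\ph_-)\}'}=\frac{2b\,\ph_+\ph_-}{\Wr(\ph_-,\ph_+)},
\end{equation}
and the Wronskian in the denominator is constant.

The equation $Q[R]=\la$ has a unique formal solution $R=\sum_{k\geq0}R_k\la^{-k}$ with $R_0=1$. The $R_k$ are the Gelfand--Dickey polynomials in $u$ and its derivatives \cite{GD}. Since $\cL R=0$,
\begin{equation}\label{lenard}
4R_{k+1}'=R_k'''-4uR_k'-2u'R_k.
\end{equation}
The next lemma holds over any differential field containing the solution.

\begin{lemma}\label{lem:R}
\begin{enumerate}[\rm(i)]
\item[]
\item Every Puiseux series $h$ in $1/\la$ with $\cL h=0$ equals $c(\la)R$, where $c$ has constant coefficients.
\item If such an $h$ is non-zero, $X=M[h]$ and $\Delta=Q[h]$, then
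\begin{equation}\label{Xla}
X_\la-[A,X]=\frac{\Delta_\la}{2\Delta}\,X.
\end{equation}
\item The equation $\cL P=0$ has a non-zero solution polynomial in $\la$ if and only if $R_1',R_2',\ldots$ are linearly dependent over the constants.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The term $-4\la h'$ forces the leading coefficient of $h$ to be constant. Subtract the corresponding multiple of $R$ and repeat.

(ii) As $\nabla A=U_\la$, the left side is horizontal, so it is a multiple of $X$ by (i). The factor is found by multiplying by $X$ and taking the trace.

(iii) By (i), a polynomial solution is a constant linear combination of the polynomial parts $(\la^iR)_+$, and $\cL(\la^iR)_+=4R_{i+1}'$ by \eqref{lenard}.
\end{proof}

\begin{defn}
A solution of \eqref{sys}, or its potential, is \textit{finite-gap} if the conditions in (iii) hold. Singular spectral curves are allowed. By the Wronskian criterion for linear dependence, the property does not depend on the differential field.
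\end{defn}

\section{B\"acklund transformations}\label{sec:bt}

For $y_k\neq0$ the following transformation is that of Adler and Kolesnikov \cite{AK}. We include a proof because the case $y_k=0$ is also needed.

\begin{theorem}\label{thm:bt}
Given a solution of \eqref{sys}, an index $k$ and $b=\pm a_k$, let $f$ satisfy
\begin{equation}\label{f}
f'+f^2=u+\la_k,\qquad fy_k-\tfrac12y_k'=b.
\end{equation}
Then
\[\tilde u=u-2f',\qquad\tilde y_j=y_j+\frac{(fy_j-\frac12y_j')'}{\la_j-\la_k}\quad(j\neq k),\qquad\tilde y_k=x-\sum_{j\neq k}\tilde y_j\]
is a solution with $\tilde a_k=\pm(b+1)$. For $j\neq k$ we have $\tilde a_j=a_j$, and $\tilde y_j=0$ if and only if $y_j=0$. The transformation is inverted by the one with $(f,b)$ replaced by $(-f,-b-1)$. It maps classical solutions to classical solutions and finite-gap solutions to finite-gap solutions.
\end{theorem}

If $y_k\neq0$, then the second equation in \eqref{f} determines $f$, and the first follows from \eqref{uY}. If $y_k=0$, then $f$ is an arbitrary solution of the Riccati equation.

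\begin{proof}
Let $\mu=\la-\la_k$ and
\[G=\begin{pmatrix}-f&1\\ \mu+f^2&-f\end{pmatrix},\qquad\det G=-\mu.\]
Then $G'+GU=\tilde UG$. So $\tilde\Psi=\mu^{-1/2}G\Psi$ satisfies a compatible system with matrices $\tilde U$ and $\tilde A$, where
\begin{equation}\label{gauge}
\tilde AG=G_\la+GA-G/(2\mu).
\end{equation}
The matrix $\tilde A$ is traceless, and its $(1,2)$ entry is $\tilde B=B+(fB-\frac12B')'/\mu$. By \eqref{f}, the poles of $\tilde B$ are simple, and $\tilde B=x/(2\la)+O(\la^{-2})$. Lemma~\ref{lem:lax} therefore gives a solution, which is the one stated. For $j\neq k$ the residues $\tilde A_j$ and $A_j$ are conjugate.

At $\la_k$, equation \eqref{gauge} gives $\tilde A_kG(\la_k)=G(\la_k)(A_k-\frac12)$. The kernel of $G(\la_k)$ is spanned by $(1,f)^T$, which is an eigenvector of $A_k$ with eigenvalue $\frac12b$. Hence the vector $(1,-f)^T$, which spans the image, is an eigenvector of $\tilde A_k$ with eigenvalue $-\frac12(b+1)$. This gives $\tilde a_k$, and shows that $(-f,-b-1)$ satisfies \eqref{f} for the new solution. The product of the two matrices $G$ is $\mu I$, so the transformations are mutually inverse.

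Finally, $f$ is the logarithmic derivative of a solution of a linear equation. If $X$ is horizontal and polynomial in $\la$, then so is $\mu GXG^{-1}$ for the new potential.
\end{proof}

From now on the signs are chosen so that $\operatorname{Re}a_j\geq0$.

\begin{defn}
A solution is \textit{reduced} if every $a_j$ that lies in $\frac12\Z$ equals $0$ or $\frac12$.
\end{defn}

If $a_k\geq1$ then $y_k\neq0$, and the choice $b=-a_k$ lowers $a_k$ by one. So every solution can be transformed to a reduced one without leaving the differential field that it generates. It is recovered by \textit{raising} transformations, that is, those with $b=a_k$. These can be iterated as in Crum's theorem \cite{Crum}. Below, $\be_k$ denotes the $k$th unit vector.

\begin{theorem}\label{thm:wr}
Given a solution of \eqref{sys}, suppose that for each $j$ in a set $I$ the system \eqref{lax} has a solution
\[\ph_j=(\la-\la_j)^{a_j/2}\sum_{i\geq0}\ph_{j,i}(x)(\la-\la_j)^i,\qquad\ph_{j,0}\neq0.\]
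For a vector $\bn$ of non-negative integers supported on $I$, let $W_\bn$ be the Wronskian of the $\ph_{j,i}$ with $i<n_j$, where $W_{\mathbf 0}=1$. Then there are solutions $y^\bn$, with parameters $a_j+n_j$ and potentials $u-2(\ln W_\bn)''$, such that $y^{\mathbf 0}$ is the given solution and $y^{\bn+\be_k}$ is obtained from $y^\bn$ by Theorem~\ref{thm:bt} with
\[b=a_k+n_k,\qquad f=\{\ln(W_{\bn+\be_k}/W_\bn)\}'.\]
If $n_k\geq1$, then
\begin{equation}\label{ywr}
y_k^\bn=\frac{2(a_k+n_k)}{\{\ln(W_{\bn+\be_k}/W_{\bn-\be_k})\}'},
\end{equation}
and this is a constant multiple of $W_{\bn+\be_k}W_{\bn-\be_k}/W_\bn^2$.
\end{theorem}
\begin{proof}
The $\ph_{j,i}$ form Jordan chains of $\d^2/\d x^2-u$ with distinct eigenvalues, so $W_\bn\neq0$. Let $D_\bn$ be the monic differential operator whose kernel is spanned by the $\ph_{j,i}$ with $i<n_j$. We show inductively that $\prod_j(\la-\la_j)^{-n_j/2}D_\bn$ maps the solutions of \eqref{lax} to those of the corresponding system for $y^\bn$. By \eqref{ratio} this property determines $y^\bn$, so the order of the steps is immaterial.

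The image of $\ph_k$ has exponent $\frac12(a_k+n_k)$ at $\la_k$, and its leading coefficient is proportional to $D_\bn\ph_{k,n_k}=\pm W_{\bn+\be_k}/W_\bn$. By \eqref{lead}, the stated $f$ and $b$ satisfy \eqref{f}. Also $(\d/\d x-f)D_\bn=D_{\bn+\be_k}$, since both sides are monic and have the same kernel. This completes the induction.

By the inverse transformation, $W_{\bn-\be_k}/W_\bn$ satisfies \eqref{lead} with $b=-a_k-n_k$. Now apply \eqref{product}.
\end{proof}

\section{Classical solutions}\label{sec:sol}

When an index $l$ has been singled out, $\ka_j$ denotes a square root of $\la_j-\la_l$. If $a_j=0$ for all $j\neq l$, then \eqref{sys} has the \textit{trivial solution}
\begin{equation}\label{trivial}
y_l=x,\qquad y_j=0\quad(j\neq l),\qquad u=\frac{a_l^2-\frac14}{x^2}-\la_l.
\end{equation}

\subsection{Algebraic solutions}

Fix $l$ and the roots $\ka_j$, write $\ba=(a_j)_{j\neq l}$, and define polynomials $p_m(x)$ by
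\[\e^{sx}\prod_{j\neq l}\left(1+\frac s{\ka_j}\right)^{a_j}=\sum_{m\geq0}p_m(x)s^m.\]
Let $S_n(x;\ba)$ be the monic multiple of $\Wr(p_1,p_3,\ldots,p_{2n-1})$, with $S_0=S_{-1}=1$. This is an Adler--Moser polynomial \cite{AM} of degree $\frac12n(n+1)$. For $N=1$ and $\ka_j=1$ it is the Umemura polynomial, in the form found by Kajiwara and Masuda \cite{KM}.

\begin{theorem}\label{thm:rat}
If $a_l=n+\frac12$, with $n\geq0$ an integer, then \eqref{sys} has the rational, finite-gap solution
\begin{equation}\label{rat}
y_l=\frac{S_{n+1}(x;\ba)\,S_{n-1}(x;\ba)}{S_n^2(x;\ba)},\qquad y_j=-\frac{a_j}{\ka_j}\,\frac{S_n(x;\ba+\be_j)\,S_n(x;\ba-\be_j)}{S_n^2(x;\ba)}\quad(j\neq l),
\end{equation}
with potential $u=-\la_l-2(\ln S_n)''$.
\end{theorem}
\begin{proof}
For $n=0$ we have $u=-\la_l$, $y_j=-a_j/\ka_j$ and $y_l=x+\sum_{j\neq l}a_j/\ka_j$, which is plainly a finite-gap solution. With $\la=\la_l+s^2$, substitution shows that \eqref{lax} is then solved by
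\[\psi_\pm=s^{-1/2}\e^{\pm sx}\prod_{j\neq l}\left(\frac{\ka_j+s}{\ka_j-s}\right)^{\pm a_j/2}.\]
Moreover
\[\tfrac12(\psi_+-\psi_-)=s^{1/2}\prod_{j\neq l}\left(1-\frac{s^2}{\ka_j^2}\right)^{-a_j/2}\sum_{i\geq0}p_{2i+1}(x)s^{2i}.\]
Take this as $\ph_l$ in Theorem~\ref{thm:wr}. Multiplying a generating function by an even series $1+O(s^2)$ with constant coefficients does not alter the Wronskians, so these are proportional to the $S_n$. This gives $u$, and gives $y_l$ up to a constant factor.

At $s=\ka_j$ the functions $\psi_\pm$ have exponents $\mp\frac12a_j$. After $n$ steps their leading coefficients are proportional to
\[\frac{\Wr(p_1,\ldots,p_{2n-1},\e^{\pm\ka_jx})}{S_n(x;\ba)},\qquad\text{and so to}\qquad\e^{\pm\ka_jx}\,\frac{S_n(x;\ba\mp\be_j)}{S_n(x;\ba)}.\]
Indeed, removing the exponential from the Wronskian replaces $p_m$ by $p_m\mp p_m'/\ka_j$. This multiplies the generating function by $1\mp s/\ka_j$, which equals $(1+s/\ka_j)^{\mp1}$ up to an even factor. If $a_j\neq0$, then \eqref{product} gives $y_j$ up to a constant factor, and also shows that $y_j\to-a_j/\ka_j$ as $x\to\infty$. If $a_j=0$, then $y_j$ remains zero. The constant in $y_l$ is fixed by \eqref{sysb}.
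\end{proof}

\begin{remark}
Substituting \eqref{rat} into \eqref{sysb} yields
\[S_{n+1}S_{n-1}=xS_n^2+\sum_{j\neq l}\frac{a_j}{\ka_j}\,S_n(x;\ba+\be_j)\,S_n(x;\ba-\be_j).\]
For $N=1$ this is the difference equation for the Umemura polynomials in \cite[\S5.1]{Cl}.
\end{remark}

\begin{theorem}\label{thm:alg}
Every algebraic solution of \eqref{sys} is either trivial or given by \eqref{rat}, for some $l$ with $a_l\in\Z+\frac12$ and some choice of the roots $\ka_j$. In particular, if no $a_j$ vanishes and exactly $m$ of them lie in $\Z+\frac12$, then there are exactly $2^Nm$ algebraic solutions.
\end{theorem}
\begin{proof}
Expand the solution in convergent Puiseux series at $x=\infty$, so that $Y_j=O(x^{-2})$ in \eqref{uY}. Some $y_l$ has degree at least one, and hence $u+\la_l=O(x^{-2})$. For $j\neq l$ it follows that $y_j=0$ if $a_j=0$, and otherwise that $y_j=-a_j/\ka_j+O(x^{-2})$ for one choice of $\ka_j$. Thus $y_l=x+O(1)$.

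We claim that $l$ and these limits determine the series. Otherwise take two such solutions, and let $\delta<0$ be the largest degree of the differences $y_j-\tilde y_j$ with $j\neq l$. Then $y_l-\tilde y_l=O(x^\delta)$, so \eqref{uY} with $j=l$ gives $u-\tilde u=O(x^{\delta-3})$. For $j\neq l$ with $a_j\neq0$ we have $Y_j-\tilde Y_j=O(x^{\delta-2})$, so \eqref{uY} gives $y_j-\tilde y_j=O(x^{\delta-2})$. This contradicts the choice of $\delta$.

In particular the series equal their conjugates, so the solution is meromorphic at $\infty$. It remains to show that $a_l\in\Z+\frac12$ whenever $a_j\neq0$ for some $j\neq l$.

Let $T(\la)$ be the monodromy matrix of $\Psi'=U\Psi$, $\Psi(x_0)=I$, around a large circle through $x_0$. It is entire in $\la$, has determinant one, and satisfies $T_\la=[A(x_0,\la),T]$. So its trace is constant. Since $u+\la_l=(a_l^2-\frac14)x^{-2}+O(x^{-3})$, we have $\tr T(\la_l)=-2\cos2\pi a_l$. At $\la=\la_j$ there is the solution $\exp\int f\,\d x$, where
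\[f=\frac{y_j'+2a_j}{2y_j}=-\ka_j+O(x^{-2}).\]
This is single-valued, so $\tr T(\la_j)=2$. Hence $\cos2\pi a_l=-1$.
\end{proof}

\subsection{Bessel function solutions}

\begin{theorem}\label{thm:bessel}
Let $a_l=\nu$ be arbitrary, and let $a_j=n_j$ be non-negative integers for $j\neq l$. For each $j\neq l$ choose a non-zero combination $Z_j=c_{j,1}I_\nu+c_{j,2}K_\nu$ of modified Bessel functions. Let $W_\bn$ be the Wronskian of the functions
\[\sqrt x\left(x\frac{\d}{\d x}\right)^{\!i}Z_j(\ka_jx),\qquad j\neq l,\quad0\leq i<n_j.\]
Then \eqref{sys} has the solution
\begin{equation}\label{bessel}
u=\frac{\nu^2-\frac14}{x^2}-\la_l-2(\ln W_\bn)'',\qquad y_j=\frac{2n_j}{\{\ln(W_{\bn+\be_j}/W_{\bn-\be_j})\}'}\quad(j\neq l),
\end{equation}
where $y_j=0$ if $n_j=0$, and $y_l$ is given by \eqref{sysb}. Every solution that reduces to a trivial solution has this form.
\end{theorem}

We call these the \textit{Bessel function solutions}.

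\begin{proof}
For the trivial solution $B=\frac12x/(\la-\la_l)$, and \eqref{lax} is solved by $\ph_j=\sqrt x\,Z_j(x\sqrt{\la-\la_l})$. The operators $2(\la-\la_l)\partial/\partial\la$ and $x\,\partial/\partial x$ agree on functions of $x\sqrt{\la-\la_l}$. So the Wronskians of Theorem~\ref{thm:wr} are proportional to those above, and \eqref{bessel} follows.

Conversely, consider a sequence of raising transformations starting from a reduced trivial solution. In Theorem~\ref{thm:wr} include the index $l$, with $\ph_l=\sqrt x\,I_{a_l}(x\sqrt{\la-\la_l})$. The raising transformation of $y^\bn$ at $k$ is unique unless $y^\bn_k=0$, and in that case $k\neq l$ and $n_k=0$. Then $D_\bn$ is a bijection between the solution spaces of the two Schr\"odinger equations at $\la_k$, so every admissible $f$ arises from some $Z_k$. Hence the result is one of the $y^\bn$. The steps at $l$ may be performed first, and they only change the value of $a_l$ in \eqref{trivial}.
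\end{proof}

\subsection{Finite-gap solutions}

Let $\Delta\in\C[\la]$ be monic of degree $2g+1$ with simple zeros. It is known that the pairs $(u,P)$, with $P$ monic of degree $g$ in $\la$ and $Q[P]=\Delta$, form a $g$-parameter family. Their potentials have the Its--Matveev form $u=c-2\{\ln\theta(Vx+V_0)\}''$, where $\theta$ is the Riemann theta function of the curve $\eta^2=\Delta(\la)$, the constant $c$ and the vector $V$ depend only on the curve, and $V_0$ is arbitrary; see \cite{DMN}. Theta function solutions of other isomonodromic systems were given in \cite{DIKZ,KK,Ma}. We write $P_j=P(x,\la_j)$.

\begin{theorem}\label{thm:fg}
\begin{enumerate}[\rm(i)]
\item[]
\item For every reduced finite-gap solution there are a set $J$ of $2g+1$ indices, with $a_j=\frac12$ for $j\in J$, and a monic polynomial $P$ of degree $g$ with $Q[P]=\Delta=\prod_{j\in J}(\la-\la_j)$, such that
\begin{equation}\label{fg}
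y_j=P_j\int\frac{\d x}{P_j}\quad(j\in J),\qquad y_j=\pm\frac{a_jP_j}{\sqrt{\Delta(\la_j)}}\quad(j\notin J).
\end{equation}
\item Conversely, take any such $J$, any pair $(u,P)$ with $Q[P]=\Delta$, and any signs. Then the constants of integration for which \eqref{fg} solves \eqref{sys} form an affine space of dimension $g$.
\item Every finite-gap solution, reduced or not, is classical.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $P$ be a monic polynomial solution of $\cL P=0$ of least degree $g$. Then $X=M[P]$ is non-zero at every $c\in\C$, and $\Delta=Q[P]\in\C[\la]$ is monic of degree $2g+1$. If $\Delta$ vanishes to order $m\geq0$ at $c$, then the residue of \eqref{Xla} is
\[[X(c),\operatorname{Res}_{\la=c}A]=\tfrac12mX(c).\]
The eigenvalues of $\operatorname{ad}A_j$ are $0$ and $\pm a_j$. So $m>0$ implies that $c=\la_j$ and $m=2a_j$ for some $j$, and then $m=1$ because the solution is reduced. The $(1,2)$ entry of the same identity is $(y_j/P_j)'=m/P_j$. Together with $Q[y_j]=a_j^2$ at $\la_j$, this gives \eqref{fg}.

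(ii) Write $P=\prod_{i=1}^g(\la-\gamma_i)$. No $\gamma_i$ is constant, since otherwise $(\la-\gamma_i)^2$ would divide $\Delta$. We have
\begin{equation}\label{dub}
P'(\gamma_i)^2=4\Delta(\gamma_i)\neq0,\qquad P'(\gamma_i)+P_\la(\gamma_i)\gamma_i'=0,
\end{equation}
so the $\gamma_i$ are distinct. Put
\[B=P\left\{\sum_{i=1}^g\frac1{P'(\gamma_i)(\la-\gamma_i)}+\sum_{j\in J}\frac1{2(\la-\la_j)}\int\frac{\d x}{P_j}+\sum_{j\notin J}\frac{\pm a_j}{2\sqrt{\Delta(\la_j)}\,(\la-\la_j)}\right\}.\]
Comparing partial fractions, with the help of \eqref{dub}, gives
\[\left(\frac BP\right)'=\frac{\Delta_\la}{2\Delta P}-\frac{P_\la}{P^2}.\]
The same equation is satisfied by the function \eqref{ratio} formed from the solutions $\sqrt P\exp(\pm\int\sqrt\Delta\,\d x/P)$ of the Schr\"odinger equation. So the two functions differ by an $x$-independent multiple of $P$, and $\cL B=-2$.

By this equation, the leading coefficient of $B$ at $\la=\infty$ is constant if $\deg B\geq0$. If $\deg B<0$, then the coefficient of $\la^{-1}$ has derivative $\frac12$. Subtracting $q(\la)P/\Delta$, for a suitable $q\in\C[\la]$, we can therefore arrange that $B=x/(2\la)+O(\la^{-2})$. In the residues of $B$ this changes only the constants of integration. The only poles of $B$ are simple poles at the $\la_j$, so Lemma~\ref{lem:lax} shows that \eqref{fg} is a solution. Evaluating $Q[y_j]$ at $\la_j$ gives $\frac14$ for $j\in J$ and $a_j^2$ otherwise. By Lemma~\ref{lem:R}(i), the remaining freedom is to add $qP/\Delta$ with $\deg q<g$.

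(iii) By Theorem~\ref{thm:bt} we may suppose that the solution is reduced. With $\sqrt{\Delta(\gamma_i)}=\frac12P'(\gamma_i)$, equations \eqref{dub} give
\[\sum_{i=1}^g\frac{\gamma_i^m\gamma_i'}{\sqrt{\Delta(\gamma_i)}}=-2\delta_{m,g-1},\qquad0\leq m<g.\]
By Jacobi inversion, $u=2\sum_i\gamma_i-\sum_{j\in J}\la_j$ is an abelian function of linear functions of $x$. Each $y_j$ satisfies the linear equation $\cL y_j=0$ at $\la=\la_j$, so it is classical.
\end{proof}

\begin{remarks}
\begin{enumerate}[(i)]
\item[]
\item The remaining finite-gap solutions are obtained from \eqref{fg} by raising transformations.
\item Let $N=2$, $a_0=a_1=a_2=\frac12$ and $\la_0+\la_1+\la_2=0$. Let $\wp$ and $\zeta$ be the Weierstrass functions with $(\wp')^2=4\prod_j(\wp-\la_j)$, evaluated at $x-x_0$. Then $P=\la-\wp$ gives the two-parameter family
\begin{equation}\label{ell}
u=2\wp,\qquad y_j=\frac{(\la_j-\wp)(\zeta+\la_jx+C)-\frac12\wp'}{\prod_{i\neq j}(\la_j-\la_i)}.
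\end{equation}
\item For the same exponents, Theorem~2 in the arXiv version of \cite{DL} lists infinitely many algebraic solutions of the Garnier system. This appears to conflict with Theorem~\ref{thm:alg}, which allows twelve for each choice of the $\la_j$. The solutions \eqref{ell}, which are those attached to the elliptic curve, are all transcendental in $x$. No result of \cite{DL} is used here.
\end{enumerate}
\end{remarks}

\section{Completeness of the classification}\label{sec:complete}

\begin{theorem}\label{thm:main}
Let $N\geq1$, let the $\la_j$ be distinct and let the $a_j$ be arbitrary. For a solution of \eqref{sys} the following are equivalent:
\begin{enumerate}[\rm(i)]
\item all its components are classical;
\item all its components are classical in the wider sense;
\item it is a Bessel function solution \eqref{bessel}, or it is finite-gap, and so is obtained from \eqref{fg} by raising transformations.
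\end{enumerate}
Such a solution exists if and only if some $a_j$ lies in $\Z+\frac12$, or at most one $a_j$ lies outside $\Z$.
\end{theorem}

The proof descends the chain $K_0\subset\cdots\subset K_r$. In \S\ref{sec:poles} we show that, at each step, the $R_k$ span a finite-dimensional space over the smaller field. In \S\ref{sec:rigid} we deduce that a reduced solution which is not finite-gap is already algebraic over that field. Pole counting is a known way of recognising finite-gap potentials over $\C$, cf.~\cite{We}; here it is carried out over an arbitrary differential field. The use of projective models that are stable under the derivation follows Buium \cite{Bu}. All differential fields in this section contain $\C(x)$.

\subsection{Poles of the Gelfand--Dickey polynomials}\label{sec:poles}

\begin{lemma}\label{lem:local}
Let a Laurent series field $E((t))$ have a continuous derivation that maps $E$ into $E[[t]]$, and suppose that its valuation $v$ is trivial on $\C(x)$. Then for any solution of \eqref{sys} in $E((t))$, the numbers $v(R_k)$ are bounded below.
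\end{lemma}
\begin{proof}
By \eqref{sysb}, some $y_j$ has $v(y_j)\leq0$. If $v(t')\geq1$, then $v(h')\geq v(h)$ for all $h$. So $v(u)\geq0$ by \eqref{uY}, and $v(R_k)\geq0$ for all $k$.

Otherwise let $d=1-v(t')\geq1$ and $\xi=t/(d\,t')$, and divide $v$ by $d$, so that $v(\xi)=1$. Write $\equiv$ for congruence modulo elements of positive valuation. Termwise differentiation shows that
\begin{equation}\label{euler}
\xi h'/h\equiv v(h),\qquad h\neq0.
\end{equation}
Thus $v(h')\geq v(h)-1$, with equality if $v(h)\neq0$. By \eqref{uY}, $v(u)\geq-2$. So $\xi^2u\equiv c$ and $\xi^3u'\equiv-2c$ for some $c\in E$.

Put $m_k=-v(R_k)$. If $m=m_k>0$ and $m^2+2m\neq4c$, then \eqref{lenard} and \eqref{euler} give
\begin{equation}\label{rho}
m_{k+1}=m+2,\qquad\frac{\xi^2R_{k+1}}{R_k}\equiv\rho(m),\qquad\rho(m)=\frac{(m+1)(m^2+2m-4c)}{4(m+2)}.
\end{equation}
Suppose that the $m_k$ are not bounded above. Then \eqref{rho} holds for all large $k$.

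Expand $B=\sum_{i\geq0}b_i\la^{-i-1}$, where $b_i=\frac12\sum_j\la_j^iy_j$. There is an integer $L\geq0$ such that $v(b_i)\geq-2L$ for all $i$. Since $\cL B=-2$, the $b_i$ also obey the recursion \eqref{lenard}, with $b_0=\frac12x$, and induction gives $v(b_i)\geq-2i$. Let $\xi^{2i}b_i\equiv\beta_i\in E$, so that $\beta_0\neq0$.

The $(1,2)$ entry of \eqref{Xla} for $h=R$ is $BR'-B'R=R_\la-R/(2\la)$, that is
\[\sum_{i=0}^k\left(b_iR_{k-i}'-b_i'R_{k-i}\right)=-(k+\tfrac12)R_k.\]
Multiply this by $\xi/R_k$, with $k$ large. The right side has positive valuation. So have the terms with $i>L$, because $m_{k-i}\leq m_k-2L-2$ for these. By \eqref{euler} and \eqref{rho}, what remains is
\[-\beta_0m+\sum_{i=1}^L\frac{\beta_i\,(4i-m)}{\rho(m-2)\rho(m-4)\cdots\rho(m-2i)}=0,\qquad m=m_k.\]
The left side is a rational function of $m$ that does not depend on $k$. Its first term has degree one and the others have negative degree, so it has only finitely many zeros. This is a contradiction.
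\end{proof}

\begin{lemma}\label{lem:finite}
Let $K\subset F_0$ be an extension of one of the types {\rm(C1)--(C4)}, and let a solution of \eqref{sys} lie in a finite extension $F$ of $F_0$. Then the $R_k$ span a finite-dimensional vector space over $K$.
\end{lemma}
\begin{proof}
We may assume that $F$ is transcendental over $K$. We first find a normal projective model $\mathcal X$ of $F/K$ whose completion at every prime divisor satisfies the hypotheses of Lemma~\ref{lem:local}.

In case (C4), let $\mathcal X$ be the normal projective curve with function field $F$. Each completion is $E((t))$, with $t\in F$ and $E$ finite over $K$. Let $\partial_0$ denote differentiation of the coefficients. Then $\partial_0+t'\,\d/\d t$ agrees with the given derivation on $K(t)$, and hence on $F$, as required.

In cases (C2) and (C3), $F_0/K$ has a projective model whose local rings are stable under the derivation. For (C2), take the locus over $K$ of the solution vector in projective space, to which linear vector fields extend regularly. For (C3), take the locus over $K$ of the point $(f_1,\ldots,f_g)$ of the abelian variety, on which invariant vector fields are regular.

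By Seidenberg's theorem \cite{Se}, a derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure. So the normalisation $\mathcal X_0$ of this model has the same property. At each prime divisor of $\mathcal X_0$, the derivation therefore extends continuously to the completion $E_0((t_0))$ and preserves $E_0[[t_0]]$. Let $\mathcal X$ be the normalisation of $\mathcal X_0$ in $F$. Its completions embed in fields $E((t_0^{1/n}))$, with $E$ finite over $E_0$, and we use these fields instead. Differentiating minimal polynomials shows that the derivation maps $E$ into $E[[t_0]]$, as required.

Now $\mathcal X$ has an affine open subset whose coordinate ring contains $u$ and is stable under the derivation. All the $R_k$ are regular there. Along the finitely many prime divisors outside it, their poles have bounded order by Lemma~\ref{lem:local}. So all the $R_k$ lie in $H^0(\mathcal X,\mathcal O(D))$ for one divisor $D$, and this space has finite dimension over $K$.
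\end{proof}

\subsection{Rigidity of reduced solutions}\label{sec:rigid}

Let $\Omega$ be an algebraically closed differential field. For a solution in $\Omega$ with potential $u$, let $\fg(u)$ be the differential module of traceless $2\times2$ matrices over $\Omega(\la)$, with the operator $\nabla$. The form $\tr(XY)$ is compatible with $\nabla$. The next lemma is a version of the known link between finite-gap potentials and solvability by quadratures, cf.~\cite{Br}.

\begin{lemma}\label{lem:simple}
If $u$ is not finite-gap, then $\fg(u)$ is simple.
\end{lemma}
\begin{proof}
Suppose not. Passing to an orthogonal complement if necessary, we find $X\neq0$ with $\nabla X=hX$. Scale $X$ so that its entries are coprime polynomials in $\la$. Then $h\in\Omega[\la]$ and $(\det X)'=2h\det X$.

If $\det X\neq0$, with leading coefficient $c$, then $h=c'/(2c)$. So $X/\sqrt c$ is horizontal and polynomial in $\la$, and $u$ is finite-gap. If $\det X=0$, then the kernel of $X$ is stable under $\d/\d x-U$. It is therefore spanned by $(1,f)^T$, where $f\in\Omega(\la)$ and $f'+f^2=u+\la$. Comparing degrees in $\la$ shows that this is impossible.
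\end{proof}

\begin{lemma}\label{lem:rigid}
Fix the parameters, and consider reduced solutions in $\Omega$ that are not finite-gap. At most $2^{N+1}$ of them can have mutually isomorphic modules $\fg(u)$.
\end{lemma}
\begin{proof}
Let $\phi:\fg(u)\to\fg(\tilde u)$ be an isomorphism.

\textit{Step 1: $\phi$ may be taken to be a conjugation.} Define $T$ by $\tr(\phi X\,\phi Y)=\tr((TX)Y)$. Then $T$ is self-adjoint and commutes with $\nabla$, so its eigenvalues have zero $x$-derivative. Suppose that its characteristic polynomial is irreducible over $\Omega(\la)$. Over the algebraically closed field of Puiseux series in $1/\la$, it then has three distinct eigenlines. These are mutually orthogonal, hence non-isotropic, and they are stable under $\nabla$. Generators with $\tr X^2=1$ are then three independent horizontal matrices, contrary to Lemma~\ref{lem:R}(i).

So $T$ has an eigenvalue $\tau\in\Omega(\la)$, and $T=\tau$ by Lemma~\ref{lem:simple}. Since $(\det\phi)^2=\tau^3$, the isomorphism $(\tau/\det\phi)\phi$ is orthogonal with determinant one. As ${\rm SO}(\mathfrak{sl}_2)={\rm PGL}_2$, it has the form $X\mapsto GXG^{-1}$. We take the entries of $G$ to be coprime polynomials in $\la$.

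\textit{Step 2: the zeros of $\det G$.} The matrix $\tilde U$ is the traceless part of $G'G^{-1}+GUG^{-1}$. Hence the traceless part $\hat A$ of $G_\la G^{-1}+GAG^{-1}$ satisfies $\tilde\nabla\hat A=\tilde U_\la$. So $\hat A-\tilde A$ is horizontal, and it vanishes by Lemma~\ref{lem:simple}. That is,
\[G_\la+GA-\tilde AG=\frac{(\det G)_\la}{2\det G}\,G.\]
Take residues at a zero of $\det G$ of order $n\geq1$. As $G$ does not vanish there, the zero is some $\la_j$, and
\[G(\la_j)A_j-\tilde A_jG(\la_j)=\tfrac12nG(\la_j).\]
The map $Z\mapsto ZA_j-\tilde A_jZ$ has eigenvalues $0$ and $\pm a_j$. So $n=2a_j$, and $n=1$ because the solutions are reduced. Consequently $\det G$ lies in one of $2^{N+1}$ classes modulo squares in $\Omega(\la)$, and if it is a square then it belongs to $\Omega$.

\textit{Step 3: if $\det G$ is a square, the solutions coincide.} Normalise $\det G=1$, so that $G'=\tilde UG-GU$. If the first row of $G$ is $(p,q)$, then the second is $(p'+(u+\la)q,\;p+q')$. Hence
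\[1=p^2-(u+\la)q^2+pq'-p'q.\]
If $q\neq0$, the right side has degree $\max(2\deg p,\,2\deg q+1)>0$ in $\la$. So $q=0$, $G=\pm I$ and $\tilde A=A$.

Finally, given more than $2^{N+1}$ solutions with isomorphic modules, choose matrices $G_i$ leading from the first to each of them. Two of the determinants lie in the same class. Steps 2 and 3, applied to the quotient of these two matrices, show that the two solutions are equal.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $K\subset F$ be differential fields, and consider a reduced solution in $F$ that is not finite-gap. If the $R_k$ span a finite-dimensional space over $K$, then the solution is algebraic over $K$.
\end{lemma}
\begin{proof}
Enlarging both fields, we may assume that $K$ is algebraically closed. The coefficients of the entries of $M[R]$ also span a finite-dimensional space over $K$. So
\[M[R]=\sum_{i=1}^dr_iX_i,\qquad r_i\in K((1/\la)),\quad X_i\in\mathfrak{sl}_2(F(\la)).\]
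Take $d$ minimal, so that the $r_i$, and also the $X_i$, are linearly independent over $K(\la)$. The fields $F$ and $K((1/\la))$ are linearly disjoint over $K$, and hence $F(\la)$ and $K((1/\la))$ are linearly disjoint over $K(\la)$. Since $M[R]$ is horizontal,
\[\sum_ir_i\nabla X_i=-\sum_ir_i'X_i.\]
Applying $K(\la)$-linear functionals dual to the $r_i$ shows that the $K(\la)$-span $\mathcal M$ of the $X_i$ is stable under $\nabla$. Thus $\mathcal M$ is a differential module of dimension $d$ over $K(\la)$.

Suppose that some $y_j\notin K$. For any $n$, the $n$-fold tensor product $F\otimes_K\cdots\otimes_KF$ is a differential domain. Let $\Omega$ be the algebraic closure of its field of fractions. The $n$ embeddings of $F$ give $n$ distinct reduced solutions in $\Omega$, none of them finite-gap. For each of their potentials $u^{(i)}$, the embedding gives a non-zero homomorphism
\[\mathcal M\otimes_{K(\la)}\Omega(\la)\longrightarrow\fg(u^{(i)}),\]
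which is onto by Lemma~\ref{lem:simple}. By the Jordan--H\"older theorem, the modules $\fg(u^{(i)})$ fall into at most $d/3$ isomorphism classes. So $n\leq2^{N+1}d/3$ by Lemma~\ref{lem:rigid}. This is a contradiction, since $n$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Theorems~\ref{thm:bessel} and \ref{thm:fg} show that (iii) implies (i), and (i) implies (ii) by definition.

Assume (ii), so that the solution lies in the last field of a chain $\C(x)=K_0\subset\cdots\subset K_r$. The reduced solution obtained from it also lies in $K_r$. If that is finite-gap, then so is the given solution. Otherwise Lemmas~\ref{lem:finite} and \ref{lem:descent} show that, if the reduced solution is algebraic over $K_i$, then it is algebraic over $K_{i-1}$. So it is algebraic over $\C(x)$. The solutions \eqref{rat} are finite-gap, so by Theorem~\ref{thm:alg} it is trivial. By Theorem~\ref{thm:bessel}, the given solution is a Bessel function solution.

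The conditions on the parameters are necessary by Theorems~\ref{thm:bessel} and \ref{thm:fg}(i), and sufficient by Theorems~\ref{thm:rat} and \ref{thm:bessel}.\qed

\begin{corollary}\label{cor:zero}
A classical solution has at most one index $j$ with $a_j=0$ and $y_j\neq0$.
\end{corollary}
\begin{proof}
Both properties of such an index are preserved when the solution is reduced. There is no such index in \eqref{fg}, and at most one in \eqref{trivial}.
\end{proof}

\section{Application to the Bessel point process}\label{sec:app}

Consider the Bessel point process of order $\nu>-1$. Let $0=r_0<r_1<\cdots<r_N$, and let $s_1,\ldots,s_N\in[0,1]$ satisfy $s_j\neq s_{j+1}$, where $s_{N+1}=1$. Let $\mathcal F(t)$ be the expectation of $\prod_js_j^{n_j}$, where $n_j$ is the number of points in $(r_{j-1}t,r_jt)$. Charlier and Doeraene \cite[Theorem 1.1]{CD} proved that
\begin{equation}\label{CD1}
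\ln\mathcal F(t)=-\frac14\sum_{j=1}^Nr_j\int_0^t\ln(t/\xi)\,q_j^2(\xi)\,\d\xi,
\end{equation}
where $q_j(t)\sim\sqrt{s_{j+1}-s_j}\,J_\nu(\sqrt{r_jt})$ as $t\to0$, and
\begin{equation}\label{CD2}
tq_jH\sum_i\frac{\d}{\d t}(tq_i\dot q_i)+tH^2\left\{\frac{\d}{\d t}(t\dot q_j)+\tfrac14r_jq_j\right\}+t^2q_j\Big(\sum_iq_i\dot q_i\Big)^2=\tfrac14\nu^2q_j.
\end{equation}
Here $H=1-\sum_iq_i^2$, and a dot denotes $\d/\d t$.

\begin{theorem}
If $N\geq2$ and $(\nu,s_1)\neq(0,0)$, then $\mathcal F(t)$ is not classical, even in the wider sense.
\end{theorem}
\begin{proof}
The function $H$ is not identically zero. For $\nu\neq0$ this follows from \eqref{CD2}, and for $\nu=0$ from $H(0)=s_1$. With $q_0=\sqrt H$, equation \eqref{CD2} becomes
\[\frac1{q_j}\frac{\d}{\d t}(t\dot q_j)+\frac{r_j}4=\frac1{q_0}\frac{\d}{\d t}(t\dot q_0)+\frac{\nu^2}{4tq_0^4}.\]
Put $t=x^2$ and $y_j=xq_j^2$, so that $Y_j=4q_j^{-1}\,\d(t\dot q_j)/\d t-\frac14x^{-2}$. By \eqref{uY}, the $y_j$ solve \eqref{sys} with $\la_j=-r_j$, $a_0=\nu$ and $a_1=\cdots=a_N=0$.

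Suppose that $\mathcal F$ is classical in the wider sense. By \eqref{CD1}, so is $\sum_j\la_jy_j$. Adding the linear equations $(\cL y_j)|_{\la=\la_j}=0$ gives
\[(x^2u)'=-2x\sum_j\la_jy_j'.\]
So $u$, and then every $y_j$, is classical in the wider sense. As $y_1$ and $y_2$ are non-zero, this contradicts Theorem~\ref{thm:main} and Corollary~\ref{cor:zero}.
\end{proof}

\section{Discussion}

For $N=1$ only $g=0$ can occur in Theorem~\ref{thm:fg}. A finite-gap solution is then either rational in $x$ or a Bessel function solution of half-integer order, so Theorem~\ref{thm:main} returns the two families in \cite{Cl}. For general $N$, if $m$ of the parameters lie in $\Z+\frac12$, then there are $2g$-parameter families of genus $g$ for every $g$ with $2g+1\leq m$. Thus Umemura's operation (C3), which is not needed for deg-\PV, enters from $N=2$ onwards.

Two questions are left open. Lemmas~\ref{lem:finite} and \ref{lem:descent} show that a reduced solution which is not finite-gap never generates an extension of transcendence degree one, over any differential field containing $\C(x)$. They do not determine the exact transcendence degree when $N\geq2$. We have also not treated the confluent systems, in which some of the $\la_j$ coalesce and $B$ acquires multiple poles.

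\end{document}
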